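\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{quest}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Tilings without parallel tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two tiles parallel if a translation or a point reflection maps one onto
the other. Must a tiling by finitely many shapes contain parallel tiles? We
show that it need not, and that the shapes can even forbid it: there is a
finite set of convex hexagons that tiles the plane, but only in such a way
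that no two tiles are parallel. We also determine the triangles whose
congruent copies can tile the plane with a bounded number of tiles in each
orientation. They are those with commensurable sides and rationally
independent angles. Finally, tilings without parallel tiles are constructed
from finitely many simplices of unit volume in every dimension $d\ge2$, and
from a single convex polytope in every large dimension.
\end{abstract}

\maketitle

\section{Introduction}

Many natural questions about tilings ask how much repetition is unavoidable.
One of them, due to R.~Nandakumar, is whether the plane can be tiled by
pairwise incongruent triangles of equal area and equal perimeter. Kupavskii,
Pach and Tardos \cite{kpt1} proved that it cannot. The answer becomes positive
for convex quadrangles and pentagons \cite{fr2,fr3}. It is also positive for
triangles if the perimeters are only required to be bounded \cite{f,kpt2}, even
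for vertex-to-vertex tilings \cite{fr}.

The key step in \cite{fr} concerns a finer relation than congruence. Call two
sets \emph{parallel}, and write $T\simeq T'$, if $T'$ is a translate of $T$ or
of $-T$. Frettl\"oh and Richter tile a strip by triangles of which no two are
parallel, and a generic shear then makes these triangles incongruent. Their
strip needs infinitely many shapes. In the whole plane one may hope to avoid
parallel tiles by turning the tiles instead of deforming them.

\begin{quest}\label{q:finite}
Can the plane be tiled by congruent copies of finitely many polygons such that
no two tiles are parallel? Can the polygons enforce this?
\end{quest}

By Bieberbach's theorem a tiling with a cocompact symmetry group contains a
lattice of translates of each tile. Question~\ref{q:finite} asks whether any
trace of this survives if only the number of shapes is finite. Nandakumar's
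problem suggests a sharper version, in which equal area and equal perimeter
hold automatically.

\begin{quest}\label{q:triangle}
Can the plane be tiled by congruent triangles such that no two are parallel,
or at least such that each is parallel to a bounded number of others?
\end{quest}

The closest earlier results deal with tiles in infinitely many orientations.
Radin \cite{r} found a finite set of tiles that enforces infinitely many
orientations, by constructing matching rules for the pinwheel tiling. However,
in a planar substitution tiling the number of orientations within a disc of
radius $r$ grows at most like a power of $\log r$, so that there are very many
parallel tiles. Growth like a power of $r$ was achieved in dimension three by
means of noncommuting rotations; see \cite{cr,dsv}. Vertex-to-vertex tilings
by finitely many shapes of parallelograms have only finitely many orientations
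\cite{fh}. The T-graphs of Kenyon and Sheffield \cite{ks} include tilings by
similar triangles that turn steadily from one tile to the next, but with
infinitely many sizes.

This paper answers both questions. Define the \emph{multiplicity} of a tiling
as the supremum of the sizes of its classes of parallel tiles.
Table~\ref{tab} gives an overview.

\begin{table}[h]
\begin{tabular}{l|l|l}
\hline
Shapes & Least multiplicity & Source\\
\hline
finitely many parallelograms, vertex-to-vertex & $\infty$ & \cite{fh}\\
a suitable finite set of convex hexagons & $1$ (in every tiling) &
Theorem \ref{thm:hex}\\
one triangle, commensurable sides, independent angles & finite, but not $1$ &
Theorem \ref{thm:tri}\\
any other single triangle & $\infty$ & Theorem \ref{thm:tri}\\
one suitable convex polytope in $\R^d$, $d$ large & $1$ &
Corollary \ref{cor:mono}\\
a suitable finite set of simplices of unit volume, $d\ge2$ & $1$ &
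Theorem \ref{thm:simp}\\
\hline
\end{tabular}
\medskip
\caption{How many mutually parallel tiles are unavoidable.\label{tab}}
\end{table}

The main result is Theorem~\ref{thm:hex} in Section~\ref{sec:hex}. It answers
both parts of Question~\ref{q:finite} positively, using almost regular convex
hexagons without any markings. In each of their tilings the number of
orientations in a disc of radius $r$ has the largest possible order $r^2$.
Section~\ref{sec:tri} settles Question~\ref{q:triangle} for every triangle.
For example, the triangle with sides $13,14,15$ admits a tiling of finite
multiplicity. Section~\ref{sec:simp} treats simplices of equal volume. It
yields the main theorem of \cite{fr} in every dimension, by a tiling that is a
linear image of a tiling with finitely many shapes.

\subsection{Notation}
A \emph{tiling} is a family of convex polytopes with disjoint interiors that
covers the space. It is \emph{face-to-face}, or in the plane
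\emph{vertex-to-vertex (vtv)}, if any two tiles that meet do so in a common
face. Congruence includes reflections, and a \emph{shape} is a congruence
class. A tiling with finitely many shapes is locally finite.

We identify $\R^2$ with $\C$. Let $\omega=e^{i\pi/3}$,
$U=\{1,\omega,\dots,\omega^5\}$ and $\Lambda=\Z+\Z\omega$. The
\emph{honeycomb} consists of the Voronoi cells $V_n$ of the points
$n\in\Lambda$. The neighbours of $V_n$ are the cells $V_{n+u}$, $u\in U$.

If all vertices of a periodic triangulation are moved by at most a
sufficiently small distance, the result is again a triangulation. Indeed, the
piecewise linear extension of the motion differs from the identity by a map
with Lipschitz constant less than $1$, so it is a homeomorphism. The same
applies to the honeycomb, after triangulating its cells.

\subsection{Rounding to rotating lattices}
All our constructions rest on one idea. The numbers
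\[
\lambda=\frac{3+4i}{5}=\frac{2+i}{2-i},\qquad
\mu=\frac{5+12i}{13}=\frac{3+2i}{3-2i}
\]
have modulus $1$. By unique factorization in $\Z[i]$,
\begin{equation}\label{eq:indep}
\lambda^k\mu^l \text{ is a root of unity only if } k=l=0.
\end{equation}
Move each vertex $k+il$ of the square grid to a nearest point of the fine
lattice $\epsilon\lambda^k\mu^l\Z[i]$. The four vertices of a cell then lie in
the single lattice $\frac{\epsilon}{65}\lambda^k\mu^l\Z[i]$. Hence the cells
have only finitely many shapes, although their lattices turn by a fixed
irrational angle from each cell to the next.

Rotations that take a lattice to a commensurable one are familiar from the
theory of grain boundaries, see \cite{b}. The rounding resembles Kari's
construction of aperiodic Wang tiles \cite{k}, which Jeandel \cite{j} applied
to groups of rational rotations. In those constructions the maps act on
numbers encoded in labels, whereas here they act on the tiles themselves.

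\section{Convex hexagons that forbid parallel tiles}\label{sec:hex}

\begin{thm}\label{thm:hex}
There is a finite set $\mathcal H$ of convex hexagons, arbitrarily close to
regular hexagons of width $1$, with the following properties.
\begin{enumerate}
\item[(a)] The plane can be tiled by congruent copies of members of
$\mathcal H$.
\item[(b)] In every such tiling, every isometry that maps a tile onto a
different tile is a rotation by an irrational multiple of $\pi$. In
particular, no two tiles are parallel.
\end{enumerate}
\end{thm}

Reflected copies are allowed in (b), and the tiling is not assumed to be vtv.

\begin{proof}
We round the vertices of the honeycomb to rotating lattices and add two
generic offsets. The offsets make the lengths and angles of the hexagons act
as matching rules. (For another use of lengths and angles of convex tiles as
matching rules, see \cite{d}.) We then show that these rules force each tile
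to be turned against its neighbours in the prescribed way.

Let $\chi(k+l\omega)=\lambda^k\mu^l$. This is a homomorphism from $\Lambda$ to
the unit circle with values in $\Q(i)$. By \eqref{eq:indep}, $\chi(n)$ is a
root of unity only for $n=0$. The vertices of the honeycomb are the points
$n+\delta$ and $n-\delta$, where $n\in\Lambda$ and $\delta=i/\sqrt3$. Every
edge joins $n+\delta$ to $n+m-\delta$ for unique $n\in\Lambda$ and
$m\in\{\omega,\omega^2,\omega+\omega^2\}$. The three values of $m$ correspond
to the three edge directions.

Fix a small $\epsilon>0$. For each vertex $x=n\pm\delta$ choose
$\zeta(x)\in\epsilon\chi(n)\Z[i]$ with $|\zeta(x)-x|\le\epsilon$. Given
$\xi_+,\xi_-\in\C$ of modulus less than $\epsilon$, put
\[
z(n\pm\delta)=\zeta(n\pm\delta)+\chi(n)\xi_\pm .
\]
Moving each $x$ to $z(x)$ turns the honeycomb into a vtv tiling by almost
regular convex hexagons $H_n$, all of whose angles are obtuse. Its edge
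vectors are
\begin{equation}\label{eq:edge}
z(n+m-\delta)-z(n+\delta)=\chi(n)L_\tau,\qquad
L_\tau=h+\chi(m)\xi_--\xi_+,
\end{equation}
where $h=\chi(n)^{-1}\big(\zeta(n+m-\delta)-\zeta(n+\delta)\big)$ and
$\tau=(m,h)$. We call $\tau$ the \emph{type} of the edge. It does not depend
on $\xi_\pm$. The number $h$ is bounded and lies in the lattice
$\epsilon(\Z[i]+\chi(m)\Z[i])$. So there are only finitely many types.

\begin{lem}\label{lem:generic}
One can choose $\xi_+$ and $\xi_-$ such that
\begin{enumerate}
\item[(i)] the lengths $|L_\tau|$ are pairwise distinct, and
\item[(ii)] $\prod_\tau(L_\tau/\overline{L_\tau})^{k_\tau}\notin\Q(i)$
whenever the integers $k_\tau$ are not all zero.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $L_\tau$ and $\overline{L_\tau}$ as polynomials of degree one in the
four variables $\xi_+,\xi_-,\overline{\xi_+},\overline{\xi_-}$. Different
types give different polynomials $L_\tau$, all with the same coefficient of
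$\xi_+$. Hence no two of the polynomials $L_\tau$, $\overline{L_\tau}$ are
proportional. By unique factorization, none of the countably many equations
excluded in (i) and (ii) holds identically. So each of them holds only on a
set of measure zero in $\C^2$.
\end{proof}

Fix such $\xi_\pm$. Let $\mathcal H$ consist of the hexagons
$\chi(n)^{-1}H_n$, up to translation. For bookkeeping, every edge of such a
hexagon keeps its type, and it gets the \emph{label} $u\in U$ if it comes from
the edge between $H_n$ and $H_{n+u}$. Consecutive edges have labels $u$ and
$\omega u$. The type of an edge determines its label up to sign, so
consecutive edges have different types.

The edge between $V_n$ and $V_{n+u}$ has an endpoint $n+k_u+\delta$, where
$k_u\in\Lambda$ depends only on $u$. By \eqref{eq:edge}, an edge of a member
of $\mathcal H$ with label $u$ and type $\tau$, traversed counterclockwise, is
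therefore the vector
\[
c_uL_\tau,\qquad\text{where } c_u=\pm\chi(k_u)\in\Q(i)
\text{ depends only on } u.
\]
Thus $\mathcal H$ is finite, and the tiling by the $H_n$ proves (a). The
hexagons $H_n$ and $H_{n+u}$ traverse their common edge in opposite senses,
which gives
\begin{equation}\label{eq:cu}
c_u=-\chi(u)\,c_{-u}.
\end{equation}

Now let $\T$ be any tiling by congruent copies of members of $\mathcal H$. For
each $T\in\T$ choose a member of $\mathcal H$ and an isometry $g_T$ that maps
it onto $T$. The edges of $T$ inherit labels and types. We shall prove for
\emph{every} such choice that
\begin{equation}\label{eq:claim}
g_{T'}g_T^{-1}\text{ is a rotation by an irrational multiple of $\pi$
whenever } T\ne T'.
\end{equation}
This implies (b): if an isometry $g$ maps $T$ onto $T'\neq T$, we may choose
$g_{T'}=gg_T$.

\begin{lem}\label{lem:hand}
The tiling $\T$ is vtv, with three tiles at each vertex. An edge has the same
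type in both of its tiles. Either all $g_T$ preserve orientation, or all of
them reverse it.
\end{lem}

\begin{proof}
All angles lie strictly between $\pi/2$ and $\pi$. So no sum of angles equals
$\pi$, and a sum that equals $2\pi$ has three terms. This proves the first
claim. The second follows from Lemma~\ref{lem:generic}(i).

Let $\tau_1,\tau_2,\tau_3$ be the types of the edges at some vertex, in
counterclockwise order and with indices modulo $3$. They are distinct, because
any two of these edges are consecutive in some tile. Put
$s_j=L_{\tau_j}/\overline{L_{\tau_j}}$. Let $\theta_j$ be the angle of the
tile between the edges $j$ and $j+1$. Let $\sigma_j=1$ if the isometry of this
tile preserves orientation, and $\sigma_j=-1$ otherwise. Since all $c_u$ lie
in $\Q(i)$, we have $e^{2i\theta_j}=q_j(s_{j+1}/s_j)^{\sigma_j}$ with
$q_j\in\Q(i)$. The three angles add up to $2\pi$, so
\[
\prod_{j=1}^3 s_j^{\,\sigma_{j-1}-\sigma_j}=(q_1q_2q_3)^{-1}\in\Q(i).
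\]
Lemma~\ref{lem:generic}(ii) gives $\sigma_1=\sigma_2=\sigma_3$. The last claim
follows, since any two tiles are joined by a chain of neighbours.
\end{proof}

Reflecting the whole tiling does not affect \eqref{eq:claim}. So we may assume
that $g_T(x)=f(T)x+t_T$ with $|f(T)|=1$ for all $T$. Let $S_uT$ denote the
neighbour of $T$ across its edge with label $u$.

\begin{lem}\label{lem:turn}
For all $T\in\T$ and $u\in U$ we have $S_{-u}S_uT=T$ and
$f(S_uT)=\chi(u)f(T)$.
\end{lem}

\begin{proof}
Let $u'$ be the label that the common edge has in $T'=S_uT$. The types agree,
so $u'=\pm u$ and $f(T)c_u=-f(T')c_{u'}$. Call the edge \emph{proper} if
$u'=-u$. By \eqref{eq:cu}, the quotient $f(T')/f(T)$ equals $\chi(u)$ if the
edge is proper. Otherwise it equals $-1$.

Walk once around a vertex. The three quotients have product $1$. If $p$ of the
three edges are proper, and $u_1,\dots,u_p$ are their labels in the tiles that
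we leave, then
\[
\chi(u_1+\dots+u_p)=(-1)^{3-p}.
\]
Hence $u_1+\dots+u_p=0$, and $p$ is odd. The case $p=1$ is impossible, so
$p=3$. Thus all edges are proper.
\end{proof}

The tiles $S_1T$ and $S_\omega T$ share a vertex with $T$ and are neighbours.
So $S_\omega T=S_uS_1T$ for some $u\in U$. Comparing the values of $f$ gives
$u=\omega-1=\omega^2$. The same argument for the neighbours $S_{\omega^2}T$
and $S_\omega T$ gives $S_\omega T=S_1S_{\omega^2}T$. Hence
\[
S_\omega=S_{\omega^2}S_1=S_1S_{\omega^2}.
\]
So the bijections $S_1$ and $S_{\omega^2}$ commute, and the group they
generate contains all $S_u$. Consequently any two tiles are related by
$T'=S_1^kS_{\omega^2}^lT$ with $k,l\in\Z$. If $T'\neq T$, then
$(k,l)\ne(0,0)$, and $f(T')/f(T)=\chi(k+l\omega^2)$ is not a root of unity.
This proves \eqref{eq:claim}, and with it Theorem~\ref{thm:hex}.
\end{proof}

\begin{rem}
No locally finite tiling is invariant under a rotation of infinite order. So
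every tiling by $\mathcal H$ has trivial symmetry group, and $\mathcal H$ is
an aperiodic set. Moreover, the orientations are uniformly distributed. To see
this, let $W_k$ be the sum of $f(T)^k$ over the tiles that meet a disc of
radius $r$. The bijection $S_1$ moves every tile to a neighbour, so
$(\lambda^k-1)W_k=O(r)$. For $k\neq0$ this gives $W_k=O(r)$, and Weyl's
criterion applies. No attempt has been made to keep $\mathcal H$ small.
\end{rem}

\section{Tilings of the plane by congruent triangles}\label{sec:tri}

\begin{thm}\label{thm:tri}
Let $\Delta$ be a triangle with sides $a,b,c$ and opposite angles
$\alpha,\beta,\gamma$. The plane has a tiling of finite multiplicity by
congruent copies of $\Delta$ if and only if
\begin{enumerate}
\item[(i)] the ratios of $a,b,c$ are rational, and
\item[(ii)] $\alpha,\beta,\gamma$ are linearly independent over $\Q$.
\end{enumerate}
No tiling of the plane by congruent triangles has multiplicity $1$.
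\end{thm}

The triangle with sides $13,14,15$ has the angles $\arg\lambda$ and $\arg\mu$.
It satisfies (ii) by \eqref{eq:indep}.

\begin{proof}
The copies of $\Delta$ that have a side parallel to a given line fall into at
most six classes under $\simeq$. So a tiling has finite multiplicity if and
only if the number of sides in each direction is uniformly bounded.

We first construct the tiling. The plane is cut into regions of finitely many
shapes whose boundary directions turn from region to region
(Lemma~\ref{lem:suff}). These regions are filled by means of
Lemma~\ref{lem:trap}. Then we show that (i) and (ii) are necessary
(Lemma~\ref{lem:nec}) and that multiplicity $1$ is impossible
(Lemma~\ref{lem:two}).

Assume (i) and (ii), and scale $\Delta$ such that $a,b,c$ are integers. Its
area $A$ has a rational square. So $K=\Q+\Q iA$ is a field with $K\cap\R=\Q$,
and it contains $e^{i\alpha},e^{i\beta},e^{i\gamma}$. Put
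\[
(\varphi_0,\dots,\varphi_5)=
(\alpha,\ \pi-\gamma,\ \beta,\ \pi-\alpha,\ \gamma,\ \pi-\beta),
\]
with indices modulo $6$. A triangle whose sides have the inclinations
$0,\varphi_k,\varphi_{k+1}$ is similar to $\Delta$.

Call a region \emph{good} if it can be dissected into finitely many triangles
that are similar to $\Delta$ and have rational sides. The triangle
$\frac qM\Delta$ consists of $q^2$ copies of $\frac1M\Delta$. Hence finitely
many good regions can all be dissected into copies of $\frac1M\Delta$, for one
integer $M$. Dissections of the following kind go back to Laczkovich \cite{l}.

\begin{lem}\label{lem:trap}
Let $Z$ be a trapezoid with vertices in $K$ and two horizontal sides of
positive length. If the inclinations of its other two sides belong to
$\{\varphi_0,\dots,\varphi_5\}$, then $Z$ is good.
\end{lem}

\begin{proof}
The height of $Z$ and all $\sin\varphi_k$ are rational multiples of $A$. So
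all sides of $Z$ have rational length. If $Z$ is a parallelogram, then for
suitable $M$ it is an array of small parallelograms, each made of two copies
of $\frac1M\Delta$.

In general, cut $Z$ by equally spaced horizontal lines into flat trapezoids.
Their widths are bounded from below, and their height can be made arbitrarily
small. If the left side of such a trapezoid has inclination $\varphi_k$,
remove along this side the triangle of full height with inclinations
$0,\varphi_k,\varphi_{k+1}$. It is similar to $\Delta$ and has rational sides.
The new left side has inclination $\varphi_{k+1}$. After at most five such
steps a parallelogram remains. If the height is small, there is room for all
of them.
\end{proof}

\begin{lem}\label{lem:suff}
If \textup{(i)} and \textup{(ii)} hold, there is a tiling of finite
multiplicity.
\end{lem}

\begin{proof}
Let $\psi$ be the homomorphism from $\Lambda$ to the unit circle with
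$\psi(1)=e^{i\alpha}$ and $\psi(\omega^2)=e^{i\beta}$. Its values lie in $K$,
and the line $\R\psi(\omega^k)$ has inclination $\varphi_k$. By (ii), the
lines $\R\psi(n)$, $n\in\Lambda$, are pairwise distinct.

\emph{Step 1: the regions.} Let $R$ be large. For neighbours $n,n'\in\Lambda$
consider the grid of rhombi with vertex set $\Z\psi(n)+\Z\psi(n')$ and edge
vectors $\psi(n),\psi(n')$. Assign each rhombus to $n$ or to $n'$, according
as its centre is closer to $Rn$ or to $Rn'$; ties are broken arbitrarily. Let
$B_{n,n'}$ and $B_{n',n}$ be the two unions. They differ from the two
half-planes only within distance $1$ of the bisector of $Rn$ and $Rn'$. Let
$C_n$ be the closure of the interior of $\bigcap_{u\in U}B_{n,n+u}$.

The set $C_n$ lies in the hexagon obtained by moving the sides of $RV_n$
outwards by $1$. So $C_n$ and $C_{n'}$ are disjoint unless $n,n'$ are equal or
neighbours. For neighbours their interiors are disjoint by construction. Near
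an edge $RV_n\cap RV_{n'}$, but at distance more than $10$ from its ends, only
$B_{n,n'}$ and $B_{n',n}$ matter, so that $C_n\cup C_{n'}$ leaves no gap
there. Hence the closure of the uncovered set consists of regions $D_v$, some
possibly empty, each within distance $10$ of a vertex $v$ of the scaled
honeycomb. Near $v$ only the three grids between the three cells at $v$
matter. Give $C_n$ the \emph{index} $n$, and give $D_v$ the index of one of
these three cells. The regions need not be connected.

\emph{Step 2: there are finitely many shapes.} The group
$\Gamma=\Z+\sum_{u\in U}\Z\psi(u)$ is a finitely generated subgroup of $K$,
hence a lattice. Let $\mathcal L$ be the family of all lines through points of
$\Gamma$ with inclination $0,\varphi_0,\dots,\varphi_4$ or $\varphi_5$. It is
locally finite and invariant under $\Gamma$. Let $X$ be a region of index $n$,
multiplied by $\psi(n)^{-1}$. Then $X$ is a union of cells of the line
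arrangement $\mathcal L$, and its diameter is bounded independently of $n$. So
there are only finitely many such sets $X$ up to translation.

\emph{Step 3: every such $X$ is good.} A boundary point of $C_n$ lies on the
boundary of $B_{n,n+u}$ for only one $u$, or for two consecutive values of
$u$. The cells at $v$ have indices $n$, $n+u$, $n+\omega u$. In both cases,
the non-horizontal boundary segments of $X$ at any one point have their
inclinations in some set $\{\varphi_k,\varphi_{k+1}\}$.

Cut $X$ along the horizontal lines through all its vertices. This gives
trapezoids and triangles with vertices in $K$, whose non-horizontal sides lie
on the boundary of $X$. The trapezoids are good by Lemma~\ref{lem:trap}. The
two non-horizontal sides of a triangle meet, so they have inclinations
$\varphi_k$ and $\varphi_{k+1}$. Hence the triangle is similar to $\Delta$.
Its horizontal side is rational, so it is good.

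\emph{Step 4: the tiling.} Fix a dissection of each of the finitely many sets
$X$ into copies of $\frac1M\Delta$, with a common $M$. Transfer these
dissections to the regions. There is a finite set $E$ of unit vectors such
that every side in a region of index $n$ is parallel to a vector in
$\psi(n)E$. So a given direction occurs for at most $|E|$ indices. Each index
accounts for a bounded number of tiles. Scaling by $M$ gives the required
tiling.
\end{proof}

For the rest of the proof $\Delta$ is arbitrary, and $\T$ is a tiling by
copies of $\Delta$ with at most $N$ sides in each direction. A \emph{vertex}
is a corner of some tile. The vertices cut the sides into \emph{edges}. A
maximal segment covered by sides is divided into at most $N$ sides from the
left, and likewise from the right. Hence the edge lengths form a finite subset
of $\Z a+\Z b+\Z c$. In particular, the number of edges of a tile and the
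number of edges in a given direction are uniformly bounded.

Fix a vertex $o$, and let $\T_r$ be the set of tiles that meet the disc of
radius $r$ around $o$. Its size is of order $r^2$. Every vertex of $\T_r$ can
be joined to $o$ by a simple path of $O(r)$ edges, running along the
boundaries of the tiles that meet the straight segment.

\begin{lem}\label{lem:nec}
Conditions \textup{(i)} and \textup{(ii)} hold.
\end{lem}

\begin{proof}
From one edge of a path to the next, the direction changes modulo $\pi$ by a
bounded integer combination of $\alpha$ and $\beta$. If (ii) fails, then
$\alpha$ and $\beta$ generate a subgroup of $\R/\pi\Z$ of rank at most one.
Then $\T_r$ has only $O(r)$ directions, hence only $O(r)$ tiles. This is
absurd, so (ii) holds.

Suppose that (i) fails. We shall deform the tiling and average its area. There
is a $\Q$-linear map $f\colon\Q a+\Q b+\Q c\to\R$ such that $(f(a),f(b),f(c))$
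is not a multiple of $(a,b,c)$. For small $t$, let $\Delta_t$ be the triangle
with sides $a+tf(a)$, $b+tf(b)$, $c+tf(c)$. Denote its angles by
$\alpha_t,\beta_t,\gamma_t$ and its area by $A_t$.

The analytic curve $t\mapsto(\alpha_t,\beta_t)$ is not constant. We claim that
it does not lie on a line. The vectors of side lengths lie in a plane through
$0$, so $\sin\alpha_t$, $\sin\beta_t$, $\sin\gamma_t$ are linearly dependent
functions of $t$. If the curve lay on a line, the functions
\[
\sin(\alpha+p_1s),\qquad \sin(\beta+p_2s),\qquad \sin(\gamma+p_3s)
\]
of $s$ would be linearly dependent for some $(p_1,p_2,p_3)\neq0$ with sum
zero. The frequencies $|p_j|$ cannot all be equal. So two of the functions
would be proportional, with the same nonzero frequency. Then two angles of
$\Delta$ would agree up to sign modulo $\pi$, contrary to (ii).

Thus $\alpha_t'\beta_t''-\alpha_t''\beta_t'\neq0$ on some compact interval $I$
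of positive length. By van der Corput's estimate \cite[Chapter VIII]{s}, every
fixed polynomial $p$ satisfies
\begin{equation}\label{eq:vdc}
\int_Ip(t)\,e^{i(k\alpha_t+l\beta_t)}\,dt=O\big((1+|k|+|l|)^{-1/2}\big)
\qquad(k,l\in\Z).
\end{equation}

Rotate $\T$ such that one edge is horizontal. By (ii), the vector of an
oriented edge $e$ has a unique representation $\pm|e|\exp(i(k\alpha+l\beta))$
with $\kappa(e)=(k,l)\in\Z^2$. Using the same sign, put
\[
w_t(e)=\pm\big(|e|+tf(|e|)\big)\exp\big(i(k\alpha_t+l\beta_t)\big).
\]
Traverse a tile counterclockwise. Along one side the vectors $w_t(e)$ are
collinear, and by linearity of $f$ their signed lengths add up to the
corresponding side of $\Delta_t$. At the corners the direction turns by the
exterior angles of $\Delta_t$. So these vectors form a closed polygon of
signed area $A_t$. Since the plane is simply connected, there is a function
$z_t$ on the vertices with $z_t(o)=0$ whose increment along each edge $e$ is
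$w_t(e)$.

Add up the signed areas of the tiles of $\T_r$. Interior edges cancel. For
each of the $O(r)$ oriented boundary edges $e$ choose a simple path $P(e)$ of
$O(r)$ edges from $o$ to the starting point $e^-$ of $e$. Then
\[
|\T_r|\,A_t
=\frac12\sum_e\operatorname{Im}\big(\overline{z_t(e^-)}\,w_t(e)\big)
=\frac12\sum_e\sum_{e'\in P(e)}
\operatorname{Im}\big(\overline{w_t(e')}\,w_t(e)\big).
\]
Integrate over $I$. There are finitely many edge lengths, so by \eqref{eq:vdc}
each term contributes $O\big((1+\|\kappa(e)-\kappa(e')\|)^{-1/2}\big)$. Every
value of $\kappa$ is taken by boundedly many edges. Hence, for fixed $e$, the
$j$-th largest of these bounds is $O(j^{-1/4})$, and the inner sum contributes
$O(r^{3/4})$. We obtain $|\T_r|=O(r^{7/4})$, a contradiction.
\end{proof}

\begin{lem}\label{lem:two}
Two tiles of $\T$ form a parallelogram.
\end{lem}

\begin{proof}
We count stretches, as in \cite{kpt1}. A \emph{stretch} is a minimal segment
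that is a union of sides both from the left and from the right. Its
\emph{size} is the total number of these sides. Stretches have bounded length.
All counts below refer to $\T_r$ and hold up to an error $O(r)$.

By (ii) we may assume $a<b<c$, and there are only two kinds of vertices. At a
vertex of the first kind, which is interior to a side, each of
$\alpha,\beta,\gamma$ occurs once. At a vertex of the second kind each occurs
twice. If $v_1,v_2$ are their numbers and $F=|\T_r|$, then $F=v_1+2v_2$. A
stretch of size $j$ has $j-2$ interior vertices, and these are precisely the
vertices of the first kind, each counted once. So the number $S$ of stretches
satisfies $3F-2S=v_1$, that is, $S=F+v_2$. Let $S_j$ count the stretches of
size $j$. From $3F\ge4S-2S_2-S_3$ we get
\begin{equation}\label{eq:count}
2S_2+S_3\ge F+4v_2.
\end{equation}

Suppose that no two tiles form a parallelogram. Then two tiles with a common
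side are mirror images in that side. At both of its ends two equal angles are
adjacent. This happens at most three times at a vertex of the second kind, and
never at a vertex of the first kind. So $2S_2\le3v_2$, and \eqref{eq:count}
gives $S_3\ge F$. On the other hand, in a stretch of size $3$ one side is the
sum of two others. Since $a+b>c$, both short sides have length $a$. Hence
$S_3\le F/2$, a contradiction.
\end{proof}

The two halves of a parallelogram are parallel. This finishes the proof of
Theorem~\ref{thm:tri}.
\end{proof}

Additional dimensions remove the remaining multiplicity.

\begin{cor}\label{cor:mono}
For every sufficiently large $d$ there is a tiling of $\R^d$ by congruent
copies of one convex polytope, the product of a triangle and a simplex, in
which no two tiles are parallel.
\end{cor}

\begin{proof}
Let $\T$ be a tiling of the plane by congruent triangles with multiplicity
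$N<\infty$, and let $m=d-2$ satisfy $2^{m-1}\ge N$. For $k\in\Z^m$ choose
rotated copies $\T^k$ of $\T$ such that no two of them have a direction of
sides in common. Only countably many angles have to be avoided in each choice.

Each of the $2^{m-1}$ main diagonals of the cube $k+[0,1]^m$ determines a
dissection of this cube into $m!$ copies of the simplex
$\{0\le x_1\le\dots\le x_m\le1\}$, with that diagonal as their longest edge.
Assign a diagonal to each $T\in\T^k$ such that distinct parallel triangles get
different diagonals. The products $T\times S$, with $S$ in the dissection
assigned to $T$, tile $\R^d$.

Suppose that $T\times S\simeq T'\times S'$. Then $T\simeq T'$, so both tiles
belong to the same $k$. The longest edges of $S$ and $S'$ are parallel, so
$T=T'$. A triangle is not centrally symmetric, hence $S'$ is a translate of
$S$. The two simplices have the same longest edge, so $S=S'$.
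\end{proof}

\begin{rem}
We do not know whether a single tile can achieve multiplicity $1$ in the
plane. Neither do we know whether this is possible for triangles of equal area
and equal perimeter that are not all congruent.
\end{rem}

\section{Equipartitions of space into nonparallel simplices}\label{sec:simp}

\begin{thm}\label{thm:simp}
For every $d\ge2$ there is a face-to-face tiling of $\R^d$ by simplices of
unit volume that has finitely many shapes and no two parallel tiles.
\end{thm}

\begin{proof}
We round a periodic triangulation to rotating lattices, subject to two
congruence conditions. The first allows us to cut every simplex into pieces of
a common volume. The second allows us to recover the position of a piece from
its class under $\simeq$.

Choose distinct primes $p_1,\dots,p_d>d$ with $p_j\equiv1\pmod4$. Factor them
as $p_j=g_j\overline{g_j}$ in $\Z[i]$, and put $P=p_1\cdots p_d$. Let $s$ be a
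positive common multiple of the orders of the unit groups of $\Z[i]/(d)$ and
of all $\Z[i]/(p_j)$. Put $\lambda_j=(g_j/\overline{g_j})^s$ and $M=P^s$.
Congruences will be used for fractions whose denominators are coprime to the
modulus. We have
\[
M\equiv\lambda_j\equiv1\pmod d,\qquad
\lambda_j\equiv1\pmod{p_k}\quad(k\ne j).
\]
Write $\R^d=\C\times\R^{d-2}$. For $n\in\Z^d$ let $\rho^n$ be the rotation
that multiplies the first factor by
$\lambda^n=\lambda_1^{n_1}\cdots\lambda_d^{n_d}$ and fixes the second.

\emph{Step 1: the coarse simplices.} Let $R$ be large. By the Chinese
remainder theorem we can choose $w(n)\in\Z^d$ such that
\[
w(n)\equiv n\pmod d,\qquad w(n)\equiv(1,0,\dots,0)\pmod P,\qquad
\|\rho^nw(n)-Rn\|\le dP\sqrt d .
\]
The standard triangulation of $\R^d$ consists of the simplices
$\conv(n,n+\nu_1,\dots,n+\nu_d)$, where $n\in\Z^d$ and
$0<\nu_1<\dots<\nu_d$ is a maximal chain in $\{0,1\}^d$. Moving each $n$ to
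$\rho^nw(n)$ gives a face-to-face tiling by \emph{coarse} simplices. The edges
of a coarse simplex at its vertex $v_0=\rho^nw(n)$ are the vectors
$\rho^ny_l$, where
\[
y_l=\rho^{\nu_l}w(n+\nu_l)-w(n)\in\tfrac1M\Z^d\qquad(l=1,\dots,d).
\]
These are bounded independently of $n$, so there are finitely many shapes.
Moreover, $y_l\equiv\nu_l\pmod d$, and $\det(y_1,\dots,y_d)$ has the same sign
as $\det(\nu_1,\dots,\nu_d)=\pm1$. Hence
\[
\kappa=M^d\,|\det(y_1,\dots,y_d)|
\]
is an integer of the form $1+dq$, and it is of order $R^d$. The coarse simplex
has volume $\kappa/(d!\,M^d)$.

\emph{Step 2: the pieces.} Let $F$ be the facet opposite to $v_0$, and let $c$
be its centroid. Call the segment $[v_0,c]$ the \emph{spine}, and put
$v_l=v_0+\frac{ld}{\kappa}(c-v_0)$ for $l=1,\dots,q$. Subdivide
$\conv(v_{l-1},F)$ at its interior point $v_l$, successively for
$l=1,\dots,q$. Each step splits off $d$ \emph{side pieces}, each spanned by
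$v_{l-1}$, $v_l$ and $d-1$ vertices of $F$. In the end the \emph{last piece}
$\conv(v_q,F)$ remains. Since $c$ is the centroid of $F$, all $\kappa$ pieces
have volume $1/(d!\,M^d)$. No facet of a coarse simplex has been subdivided.
So the pieces form a face-to-face tiling with finitely many shapes.

\emph{Step 3: no two spines are parallel.} We have
$d(c-v_0)=\rho^n(y_1+\dots+y_d)$. The component of this vector in $\C$ is
$\lambda^n\eta$, where $\eta=\sum_{l=1}^d(\lambda^{\nu_l}w_l-w_0)$ with
Gaussian integers $w_l\equiv1\pmod P$. Fix $j$, and let $r$ be the number of
$l$ for which the $j$-th coordinate of $\nu_l$ is $1$. Then $1\le r\le d<p_j$,
and
\[
\eta\equiv-r\pmod{g_j},\qquad
\lambda_j^{-1}\eta\equiv r\pmod{\overline{g_j}}.
\]
So the exponents of $g_j$ and $\overline{g_j}$ in $\lambda^n\eta$ are $sn_j$
and $-s(n_j+1)$. Their difference $s(2n_j+1)$ does not change under
multiplication by a nonzero rational number. All spines are rational vectors,
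hence the direction of a spine determines $n$. For fixed $n$ we have
$d(c-v_0)=R(\nu_1+\dots+\nu_d)+O(1)$. The sums $\nu_1+\dots+\nu_d$ are the
$d!$ permutations of $(1,\dots,d)$, and no two of them are proportional. For
large $R$ the claim follows.

\emph{Step 4: no two pieces are parallel.} The distances $\|v_l-v_{l-1}\|$ and
$\|c-v_q\|$ are $O(R^{1-d})$. The distances of a vertex of $F$ from the other
vertices of $F$ and from the spine are of order $R$. So a side piece has
exactly one edge shorter than $1$, and this edge lies on the spine. A last
piece has no such edge. It has exactly one vertex within distance $1$ of its
centroid, and these two distinct points lie on the spine. Therefore parallel
pieces have parallel spines, and by Step~3 they lie in the same coarse
simplex.

There is only one last piece in that simplex. If $x\mapsto\pm x+t$ maps one of
its side pieces onto another, then it maps the short edge onto the short edge,
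and the remaining vertices into $F$. So it preserves both the line of the
spine and the hyperplane of $F$, and it fixes their intersection $c$. The two
pieces lie on the same side of that hyperplane, so the map is the identity.
Scaling to unit volume completes the proof.
\end{proof}

A genericity argument, like the shear argument of \cite{fr}, now leads back to
incongruent tiles. For $d=2$ we recover the main theorem of that paper.

\begin{cor}
Let $\T$ be the tiling of Theorem~\ref{thm:simp}. For almost every linear map
$L$, the image $L\T$ is a face-to-face tiling of $\R^d$ by pairwise
incongruent simplices of equal volume and uniformly bounded diameter.
\end{cor}

\begin{proof}
If $LT$ and $LT'$ are congruent, then some bijection between the vertices of
$T$ and $T'$ satisfies $\|Le\|^2=\|Le'\|^2$ for all corresponding edge vectors
$e,e'$. If these equations held for all $L$, we would have $e'=\pm e$ for each
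edge. The signs agree around every triangular face, so $T\simeq T'$. Hence for
$T\neq T'$ congruence occurs only for a set of maps of measure zero. There are
only countably many pairs of tiles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b} M.~Baake, Solution of the coincidence problem in dimensions
$d\le4$, in: \emph{The Mathematics of Long-Range Aperiodic Order}, Kluwer,
1997, 9--44.

\bibitem{cr} J.~H.~Conway, C.~Radin, Quaquaversal tilings and rotations,
\emph{Invent. Math.} 132 (1998), 179--188.

\bibitem{dsv} B.~Draco, L.~Sadun, D.~Van Wieren, Growth rates in the
quaquaversal tiling, arXiv:math-ph/9812018.

\bibitem{d} A.~D\v{z}uklevski, Undecidability of tiling by convex prototiles,
arXiv:2612.06357.

\bibitem{f} D.~Frettl\"oh, Noncongruent equidissections of the plane,
arXiv:1603.09132.

\bibitem{fh} D.~Frettl\"oh, E.~Harriss, Parallelogram tilings, worms and
finite orientations, arXiv:1202.4686.

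\bibitem{fr} D.~Frettl\"oh, C.~Richter, Incongruent equipartitions of the
plane, arXiv:1905.08144.

\bibitem{fr2} D.~Frettl\"oh, C.~Richter, Incongruent equipartitions of the
plane into quadrangles of equal perimeter, arXiv:2004.01034.

\bibitem{fr3} D.~Frettl\"oh, C.~Richter, Fair partitions of the plane into
incongruent pentagons, arXiv:2202.01674.

\bibitem{j} E.~Jeandel, Aperiodic subshifts of finite type on groups,
arXiv:1501.06831.

\bibitem{k} J.~Kari, A small aperiodic set of Wang tiles,
\emph{Discrete Math.} 160 (1996), 259--264.

\bibitem{ks} R.~Kenyon, S.~Sheffield, Dimers, tilings and trees,
\emph{J. Combin. Theory Ser. B} 92 (2004), 295--317.

\bibitem{kpt1} A.~Kupavskii, J.~Pach, G.~Tardos, Tilings with noncongruent
triangles, \emph{European J. Combin.} 73 (2018), 72--80.

\bibitem{kpt2} A.~Kupavskii, J.~Pach, G.~Tardos, Tilings of the plane with
unit area triangles of bounded diameter, arXiv:1712.03118.

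\bibitem{l} M.~Laczkovich, Tilings of polygons with similar triangles,
\emph{Combinatorica} 10 (1990), 281--306.

\bibitem{r} C.~Radin, The pinwheel tilings of the plane,
\emph{Ann. of Math.} 139 (1994), 661--702.

\bibitem{s} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press,
1993.

\end{thebibliography}

\end{document}
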